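# Almost invariant half-spaces of Jordan algebras of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A norm-closed algebra of operators with an almost invariant half-space is known to have an invariant half-space. We prove that closure under products can be weakened to closure under squaring. Closure under all higher powers, or under commutators, is not enough. We also determine the optimal order of approximation: if all defects are at most $N$, there is an invariant subspace within distance $23N\sqrt{\log 2N}$. This is sharp up to the constant, so the linear bounds known for associative algebras and for groups fail for Jordan algebras.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and logarithms are natural. For subspaces $Y,Z$ of a vector space $X$ and a linear map $T$ on $X$, put
$$d_Y(T)=\dim (Y+TY)/Y,\qquad \delta(Y,Z)=\dim (Y+Z)/(Y\cap Z).$$
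The subspace $Y$ is *almost invariant* under a set of operators if the *defect* $d_Y(T)$ is finite for each $T$ in the set. A *half-space* of a Banach space is a closed subspace of infinite dimension and infinite codimension [APTT].

### Previous results

Popov [P] proved that the defects of an almost invariant subspace are bounded on any norm-closed linear space of operators. He deduced that a norm-closed algebra generated by finitely many commuting operators has an invariant half-space if it has an almost invariant one.

Marcoux, Popov and Radjavi [MPR] extended this to all norm-closed algebras when the half-space is complemented. Sirotkin and Wallis [SW, Theorem 1.1] removed the complementation assumption. To my knowledge, theirs is the strongest previous form of the theorem. Their proof gives an invariant $Z$ with $\delta(Y,Z)\le 2N$, where $N$ is the largest defect.

For groups with defects at most $N$, Polishchuk and Ryan [PR], improving on Kazhdan and Polishchuk [KP], obtain $\delta(Y,Z)\le 3N$. They obtain $2N-1$ for finite orbits or in finite dimension.

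All these existence theorems assume closure under products.

### New results

A *Jordan algebra of operators* is a linear space $J$ of operators such that $T^2\in J$ whenever $T\in J$. Every algebra is one. So are the space of complex symmetric matrices and the span of the identity and a family of anticommuting involutions, which are generally not algebras.

**Theorem 1.** *Let $J$ be a norm-closed Jordan algebra of bounded operators on a real or complex Banach space. If $J$ has an almost invariant half-space, then $J$ has an invariant half-space.*

*More precisely, let $Y$ be a closed subspace that is almost invariant, but not invariant, under $J$. Then $N=\sup_{T\in J}d_Y(T)$ is finite, and there is a closed $J$-invariant subspace $Z$ with*
$$\delta(Y,Z)\le 23\,N\sqrt{\log 2N}.$$
*The same number bounds $d_Y(T)$ for every $T$ in the weak operator closure of the algebra generated by $J$.*

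One cannot obtain this by simply applying [SW] to the closed algebra generated by $J$. The defect of a product can grow with its length, and almost invariance does not pass to norm closures [P].

For $N\ge1$, let $f(N)$ be the least number with the following property. Whenever $J$ is a Jordan algebra of linear maps on a $\mathbb K$-vector space and $d_Y\le N$ on $J$, some $J$-invariant subspace $Z$ satisfies $\delta(Y,Z)\le f(N)$.

**Theorem 2.** *For every integer $N\ge1$,*
$$\tfrac12\,N\sqrt{\log 2N}\ \le\ f(N)\ \le\ 23\,N\sqrt{\log 2N}.$$
*The lower bound holds already for half-spaces of a Hilbert space and finite-dimensional Jordan algebras of bounded operators.*

Squaring is exactly the operation that is needed.

**Theorem 3.** *Let $p$ be a complex polynomial with $p(0)=0$. The following are equivalent.*

1. *Every norm-closed linear space of operators on a complex Banach space that is closed under $T\mapsto p(T)$ and has an almost invariant half-space has an invariant half-space.*
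2. *$p''(0)\neq0$.*

*The analogue of (1) for norm-closed Lie algebras is false.*

Section 2 attaches modules over an exterior algebra to the problem and proves the first assertion of Theorem 1. The sharp bound takes Sections 3–6. It combines operator scaling with an entropy inequality for anticommuting matrices. Section 7 contains the examples.

## 2. Filtrations and the qualitative theorem

Let $J$ be a Jordan algebra on a vector space $X$, with $d_Y\le N$ on $J$. Replacing $J$ by $J+\mathbb KI$, we assume $I\in J$.

Write $J^kU$ for the span of the vectors $a_1\cdots a_ku$ with $a_i\in J$ and $u\in U$, and put $J^0U=U$. These spaces increase with $k$. For $k\ge1$ define
$$r_k=\min\{\dim V/U:\ U\subseteq Y\subseteq V,\ J^kU\subseteq V\}.$$

The first lemma is Flanders' argument [F], also used in [SW].

**Lemma 2.1.** $r_1\le 2N$.

*Proof.* Choose $T\in J$ of maximal defect $d$. Put $U=Y\cap T^{-1}Y$ and $V=Y+TY$, so that $\dim V/U=2d$. Let $q:X\to X/Y$ be the quotient map, and choose $y_1,\dots,y_d\in Y$ with the $qTy_i$ independent.

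Suppose $Su\notin V$ for some $S\in J$ and $u\in U$. The $d+1$ vectors $q(T+tS)y_1,\dots,q(T+tS)y_d,\ qSu$ are independent for $t=0$, hence for some $t\ne0$. Since $q(T+tS)u=t\,qSu$, this gives $d_Y(T+tS)>d$, a contradiction. Thus $JU\subseteq V$. ∎

Suppose that $0=Z_{-1}\subseteq Z_0\subseteq Z_1\subseteq\cdots$ and $JZ_j\subseteq Z_{j+1}$. Put $M_j=Z_j/Z_{j-1}$. Each $a\in J$ induces maps $\hat a:M_j\to M_{j+1}$, depending linearly on $a$. Because $a^2\in J$, we have $a^2Z_j\subseteq Z_{j+1}$. Hence
$$\hat a\hat a=0,\qquad \hat a\hat b+\hat b\hat a=0\qquad(a,b\in J).\tag{1}$$
This observation is classical in the theory of envelopes of Jordan algebras [Ja].

**Proposition 2.2.** *There is a $J$-invariant subspace $Z$ with $\delta(Y,Z)<\infty$.*

*Proof.* Take $U$ from Lemma 2.1 and put $Z_j=J^jU$. Since $M_1$ is finite-dimensional, $M_1=\sum_{i=1}^m\hat a_iM_0$ for some $a_1,\dots,a_m\in J$. By induction and (1),
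$$M_{j+1}=\sum_{a\in J}\sum_i\hat a\hat a_iM_{j-1}=\sum_i\hat a_iM_j\qquad(j\ge1).$$
So every $M_j$ with $j\ge1$ is finite-dimensional. Also $M_{m+1}=0$, since any product of $m+1$ of the $\hat a_i$ vanishes. Therefore $Z=Z_m$ is invariant, and $U$ has finite codimension in both $Y$ and $Z$. ∎

**Deduction of Theorem 1.** The finiteness of $N$ is [P, Theorem 2.7]. For completeness, the sets $\{T\in J:d_Y(T)\le n\}$ are closed, because linear independence in $X/Y$ is an open condition. By Baire's theorem one of them contains a ball. Every element of $J$ is a multiple of a difference of two elements of that ball, so $N\le 2n$.

Let $Z$ be an invariant linear subspace with $\delta(Y,Z)<\infty$. Then $Y+Z$ is closed, so $\overline Z\subseteq Y+Z$ and $\delta(Y,\overline Z)\le\delta(Y,Z)$. We may therefore take $Z$ closed, and it is a half-space if $Y$ is. Thus Proposition 2.2 gives the first assertion, and the upper bound in Theorem 2 gives the estimate.

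Finally, every $T$ in the weakly closed algebra generated by $J$ maps $Y\cap Z$ into $Z$. Hence
$$d_Y(T)\le\dim Y/(Y\cap Z)+\dim(Y+Z)/Y=\delta(Y,Z).\qquad∎$$

## 3. Cover numbers

Let $\mathcal A$ be a set of linear maps $E\to F$. Write $\mathcal AW$ for the span of the images of a subspace $W$. The *cover number* of $\mathcal A$ is
$$\kappa(\mathcal A)=\min\{\dim E/E_0+\dim F_0:\ \mathcal AE_0\subseteq F_0\}\in\{0,1,\dots,\infty\}.$$
In finite dimension this is the noncommutative rank [FR]. We need two standard properties and prove both, the first in arbitrary dimension.

**Lemma 3.1.** *Let $\rho$ be an integer with $1\le\rho\le\kappa(\mathcal A)$. There are a subspace $W\subseteq E$ and a surjection $\pi:F\to F'$, with $\dim W=\dim F'=\rho$, such that $\{\pi A|_W:A\in\mathcal A\}$ has cover number $\rho$.*

*Proof.* Call a finite-dimensional $W\subseteq E$ *expanding* if $\dim\mathcal AW'\ge\dim W'$ for all $W'\subseteq W$. In that case $\kappa(\mathcal A|_W)=\dim W$.

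We claim that if $W$ is expanding but no $W+\mathbb Kx$ with $x\notin W$ is, then $\kappa(\mathcal A)\le\dim W$.

Call $W'\subseteq W$ *tight* if $\dim\mathcal AW'=\dim W'$. If $W_1,W_2$ are tight, then
$$\dim\mathcal A(W_1+W_2)\le\dim W_1+\dim W_2-\dim\mathcal A(W_1\cap W_2)\le\dim(W_1+W_2).$$
So there is a largest tight subspace $W_*$. Put $F_0=\mathcal AW_*$ and $E_0=\{x\in E: Ax\in F_0\text{ for all }A\in\mathcal A\}$.

For $x\notin W$, choose $W''\subseteq W+\mathbb Kx$ with $\dim\mathcal AW''<\dim W''$. Then $W''\not\subseteq W$, and $W'=W''\cap W$ satisfies
$$\dim W'\le\dim\mathcal AW'\le\dim\mathcal AW''\le\dim W''-1=\dim W'.$$
Thus $W'$ is tight and $\mathcal AW''=\mathcal AW'\subseteq F_0$. So $x\in W+W''\subseteq W+E_0$. It follows that $E=W+E_0$. Since $W_*\subseteq E_0$, we get
$$\dim E/E_0\le\dim W-\dim W_*=\dim W-\dim F_0,$$
which proves the claim.

Starting from $0$ and adding one vector at a time, we obtain an expanding $W$ of dimension $\rho$. Taking annihilators shows that the transposes $F^*\to W^*$ of the maps $A|_W$ have cover number at least $\kappa(\mathcal A|_W)=\rho$. They therefore have an expanding subspace $G\subseteq F^*$ of dimension $\rho$.

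Let $\pi:F\to G^*$ be evaluation. The transposes of the maps $\pi A|_W$ have cover number $\rho$. In finite dimension transposition preserves the cover number, so the lemma follows. ∎

In the rest of the paper $\|\cdot\|$ is the Hilbert–Schmidt norm, $\|x\|^2=\operatorname{tr}x^*x$, and $\{x,y\}=xy+yx$. The next lemma is a form of Gurvits' positivity of capacity [G].

**Lemma 3.2.** *If a finite family $(A_w)$ of $\rho\times\rho$ matrices has cover number $\rho$, then*
$$\inf_{g,h\in SL_\rho(\mathbb K)}\ \sum_w\|gA_wh\|^2>0.$$

*Proof.* For unitary $u,v$ (orthogonal if $\mathbb K=\mathbb R$), put $B(u,v)_{ij}=\sum_w|(uA_wv)_{ij}|^2$. Suppose its permanent vanished. By the Frobenius–König theorem it would have an $s\times t$ zero submatrix with $s+t>\rho$. The cover number would then be at most $2\rho-s-t<\rho$. So by compactness $\operatorname{per}B(u,v)\ge\varepsilon>0$ for all $u,v$.

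By the singular value decompositions of $g$ and $h$, the number $\sum_w\|gA_wh\|^2$ is the sum of the entries of a matrix $D_1B(u,v)D_2$, where $D_1,D_2$ are positive diagonal matrices of determinant $1$. This nonnegative matrix has permanent at least $\varepsilon$. So the sum of its entries is at least $\varepsilon^{1/\rho}$. ∎

## 4. An entropy inequality

The next proposition says that nearly anticommuting matrices need exponentially large dimension. Bounds in this spirit, under operator-norm hypotheses, appear in [CRSV]. The comparison of entropy production with a Dirichlet form in Step 1 is standard; see [OZ].

**Proposition 4.1.** *Let $h_1,\dots,h_s\in M_D(\mathbb C)$ be Hermitian, and suppose a Hermitian unitary $\Gamma$ anticommutes with all of them. Let $\tau=\frac1D\operatorname{tr}$, and put*
$$A=\sum_\mu\tau(h_\mu^2),\qquad B=\sum_{\mu,\nu}\tau(\{h_\mu,h_\nu\}^2).$$
*Then $A^2\le B\log D$.*

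*Proof.* We may assume $A>0$, and then $B>0$. Call a matrix *even* if it commutes with $\Gamma$ and *odd* if it anticommutes with $\Gamma$.

Let $H=M_D(\mathbb C)$ with inner product $\langle x,y\rangle=\tau(x^*y)$. Let $\mathsf l(y)$ and $\mathsf r(y)$ be left and right multiplication by $y$ on $H$. Put
$$a_\mu=\mathsf l(h_\mu),\qquad b_\mu=\mathsf l(\Gamma)\mathsf r(h_\mu),\qquad \Omega=(1-i\Gamma)/\sqrt2\in H.$$
The operators $a_\mu,b_\mu$ are self-adjoint, and $a_\mu b_\nu=-b_\nu a_\mu$. The matrix $\Omega$ is unitary, so it is a unit vector of $H$.

Let $c$ run through the list $a_1,\dots,a_s,b_1,\dots,b_s$. For an operator $O$ on $H$, and for a density operator $\omega$ on $H$ (positive, of trace one), define
$$\Delta O=\sum_c[c,[c,O]],\qquad \mathcal E(\omega)=\sum_c\|[c,\omega^{1/2}]\|^2.$$
Let $\omega_0$ be the orthogonal projection onto $\mathbb C\Omega$, and put $\omega_t=e^{-t\Delta}\omega_0$.

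The map $e^{-t(\operatorname{ad}c)^2}$ is the average of the conjugations by $e^{i\sqrt{2t}\,\xi c}$ over a standard Gaussian $\xi$. By the Lie product formula, $\omega_t$ is therefore a density operator. Since $\Delta$ is symmetric for the trace pairing,
$$\operatorname{tr}(\omega_tO)=\langle\Omega,(e^{-t\Delta}O)\Omega\rangle.\tag{2}$$

*Step 1: an upper bound.* We show that
$$\int_0^\infty\mathcal E(\omega_t)\,dt\le\tfrac12\log D.\tag{3}$$
For $0<\varepsilon<1$, the density operator $\eta_t=(1-\varepsilon)\omega_t+\varepsilon D^{-2}I$ is positive definite and satisfies $\eta_t'=-\Delta\eta_t$. Work in an orthonormal eigenbasis of $\eta_t$, with eigenvalues $p_u$. Then
$$\frac d{dt}\bigl(-\operatorname{tr}\eta_t\log\eta_t\bigr)=\operatorname{tr}\bigl((\Delta\eta_t)\log\eta_t\bigr)=\sum_{c,u,v}|c_{uv}|^2(p_u-p_v)(\log p_u-\log p_v)\ge4\mathcal E(\eta_t).$$
Here we used $(p-q)(\log p-\log q)\ge4(\sqrt p-\sqrt q)^2$, which is Cauchy–Schwarz applied to $\int_q^px^{-1/2}dx$.

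The entropy lies between $0$ and $\log\dim H=2\log D$. Integrating over $[0,T]$, and letting $\varepsilon\to0$ and then $T\to\infty$, gives (3).

*Step 2: two expectations.* Put
$$\Psi y=\sum_\mu[h_\mu,[h_\mu,y]],\qquad \Phi y=\sum_\mu\{h_\mu,\{h_\mu,y\}\}.$$
Both maps preserve even matrices, odd matrices and Hermitian matrices.

For even $y$ we have $\Delta\mathsf l(y)=\mathsf l(\Psi y)$ and $\Delta\mathsf r(y)=\mathsf r(\Psi y)$. Moreover $\tau\circ\Psi=0$ and $\langle\Omega,\mathsf l(y)\Omega\rangle=\langle\Omega,\mathsf r(y)\Omega\rangle=\tau(y)$. Since $a_\mu^2=\mathsf l(h_\mu^2)$ and $b_\mu^2=\mathsf r(h_\mu^2)$, formula (2) gives
$$\sum_\mu\operatorname{tr}\bigl(\omega_t(a_\mu^2+b_\mu^2)\bigr)=2A.\tag{4}$$

For odd $y,z$ put $Q(y,z)=i\,\mathsf l(y\Gamma)\mathsf r(z)$. For arbitrary $x$ and odd $w$,
$$[a_\mu,\mathsf l(x\Gamma)\mathsf r(z)]=\mathsf l(\{h_\mu,x\}\Gamma)\mathsf r(z),\qquad [b_\mu,\mathsf l(w)\mathsf r(x)]=\mathsf l(\Gamma w)\mathsf r(\{h_\mu,x\}).$$
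Applying each identity twice gives $\Delta Q(y,z)=Q(\Phi y,z)+Q(y,\Phi z)$. Hence
$$e^{-t\Delta}Q(y,z)=Q(e^{-t\Phi}y,e^{-t\Phi}z).$$
Also $i\Gamma\Omega=\Omega^*$ and $y\Omega^*=\Omega y$, so $\langle\Omega,Q(y,z)\Omega\rangle=\tau(yz)$. Since $ia_\mu b_\mu=Q(h_\mu,h_\mu)$, we obtain
$$G(t):=\sum_\mu\operatorname{tr}(\omega_t\,ia_\mu b_\mu)=\sum_\mu\tau\bigl((e^{-t\Phi}h_\mu)^2\bigr)=\sum_\mu\langle h_\mu,e^{-2t\Phi}h_\mu\rangle.$$
The last equality uses that $\Phi$ is self-adjoint on $H$. We have $\sum_\mu\langle h_\mu,h_\mu\rangle=A$ and $\sum_\mu\langle h_\mu,\Phi h_\mu\rangle=B$. The spectral theorem and Jensen's inequality now give
$$G(t)\ge Ae^{-2tB/A}.\tag{5}$$

*Step 3: a lower bound.* Put $\sigma=\omega_t^{1/2}$, $G=G(t)$ and $x_\mu=a_\mu-ib_\mu$. Then
$$x_\mu x_\mu^*=a_\mu^2+b_\mu^2+2ia_\mu b_\mu,\qquad x_\mu^*x_\mu=a_\mu^2+b_\mu^2-2ia_\mu b_\mu.$$
By (4),
$$\sum_\mu\|\sigma x_\mu\|^2=2A+2G,\qquad \sum_\mu\|x_\mu\sigma\|^2=2A-2G.$$
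The operators $[a_\mu,\sigma]$ and $[b_\mu,\sigma]$ are skew-adjoint, so $\mathcal E(\omega_t)=\sum_\mu\|[x_\mu,\sigma]\|^2$. The triangle inequality and (5) give
$$\mathcal E(\omega_t)\ge\bigl(\sqrt{2A+2G}-\sqrt{2A-2G}\bigr)^2=4\bigl(A-\sqrt{A^2-G^2}\bigr)\ge\frac{2G^2}A\ge2Ae^{-4tB/A}.$$
Integrating and using (3) yields $A^2/(2B)\le\frac12\log D$. ∎

**Corollary 4.2.** *Let $e_1,\dots,e_m\in M_D(\mathbb C)$ satisfy $\{e_\mu,e_\nu\}=0$ for all $\mu,\nu$, and suppose a Hermitian unitary anticommutes with all of them. Then*
$$\Bigl(\sum_\mu\|e_\mu\|^2\Bigr)^2\le\tfrac12D\log D\,\sum_{\mu,\nu}\|\{e_\mu^*,e_\nu\}\|^2.$$

*Proof.* Apply Proposition 4.1 to the $2m$ matrices $h_\mu=e_\mu+e_\mu^*$ and $h'_\mu=i(e_\mu-e_\mu^*)$. With $c_{\mu\nu}=\{e_\mu^*,e_\nu\}$,
$$\{h_\mu,h_\nu\}=\{h'_\mu,h'_\nu\}=c_{\mu\nu}+c_{\nu\mu},\qquad\{h_\mu,h'_\nu\}=i(c_{\mu\nu}-c_{\nu\mu}).$$
Thus $DA=4\sum\|e_\mu\|^2$. By the parallelogram law, $DB=8\sum\|c_{\mu\nu}\|^2$. ∎

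## 5. Graded modules over an exterior algebra

**Proposition 5.1.** *Let $M=M_0\oplus\dots\oplus M_n$, with $n\ge2$, be a $\mathbb K$-vector space of finite dimension $D$, and let $\dim M_0=\dim M_n=\rho\ge1$. Let $e_1,\dots,e_m$ be linear maps on $M$ with*
$$e_\mu M_j\subseteq M_{j+1}\ \ (j<n),\qquad e_\mu M_n=0,\qquad\{e_\mu,e_\nu\}=0\ \text{ for all }\mu,\nu.$$
*Suppose the products $e_w=e_{w_1}\cdots e_{w_n}:M_0\to M_n$ have cover number $\rho$. Then:*

(a) *$\dim M_j\ge\rho$ for every $j$;*

(b) *$\rho\binom{n+2}3\le D\log D$.*

Part (a) is a linear analogue of the Lehman–Ron theorem on disjoint chains in the Boolean cube [LR].

*Proof.* Choose an inner product making the $M_j$ orthogonal, with projections $\Pi_j$. Let $L_j$ and $R_j$ be the restrictions to $M_j$ of
$$L=\sum_\mu e_\mu^*e_\mu\qquad\text{and}\qquad R=\sum_\mu e_\mu e_\mu^*.$$
Then $L_n=0$ and $R_0=0$. We also set $L_{-1}=R_{n+1}=0$.

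*Step 1: an identity.* We claim that
$$\sum_{\mu,\nu}\|\{e_\mu^*,e_\nu\}\Pi_j\|^2=\|R_{j+1}\|^2+\|L_{j-1}\|^2-2\operatorname{tr}(L_jR_j).\tag{6}$$
Indeed,
$$\sum_{\mu,\nu}\|e_\mu^*e_\nu\Pi_j\|^2=\sum_\nu\operatorname{tr}(Re_\nu\Pi_je_\nu^*)=\|R_{j+1}\|^2,$$
and similarly $\sum_{\mu,\nu}\|e_\nu e_\mu^*\Pi_j\|^2=\|L_{j-1}\|^2$. For the cross term, anticommutation gives
$$\sum_{\mu,\nu}\operatorname{tr}(\Pi_je_\nu^*e_\mu e_\nu e_\mu^*)=-\operatorname{tr}(L_jR_j).$$
This proves (6). Summing over $j$ gives
$$\sum_{\mu,\nu}\|\{e_\mu^*,e_\nu\}\|^2=\|L-R\|^2.\tag{7}$$
Both identities hold for every anticommuting tuple of maps of degree one.

*Step 2: scaling.* We use the minimal vector method of Kempf and Ness [KN]. The group
$$SL(M_0)\times GL(M_1)\times\dots\times GL(M_{n-1})\times SL(M_n)$$
acts on tuples by conjugation. Since $\sum_w\|e_w\|^2\le(\sum_\mu\|e_\mu\|^2)^n$, Lemma 3.2 shows that the orbit of our tuple is bounded away from $0$.

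Replace the tuple by a point of its orbit closure that minimizes $\sum_\mu\|e_\mu\|^2$. The new tuple is nonzero, anticommuting and of degree one. The spaces $M_j$ are unchanged.

Let $S=\bigoplus S_j$ be self-adjoint, with $S_0$ and $S_n$ traceless. The orbit closure is invariant under the group, so minimality gives
$$0=\frac d{dt}\Big|_{t=0}\sum_\mu\|\exp(tS)e_\mu\exp(-tS)\|^2=2\operatorname{tr}\bigl(S(R-L)\bigr).$$
Hence $L_j=R_j$ for $0<j<n$, while $L_0$ and $R_n$ are scalar. Also $\operatorname{tr}L_j=\operatorname{tr}R_{j+1}$. After multiplying the tuple by a positive constant, we therefore have
$$P_0:=L_0=I,\qquad P_j:=L_j=R_j\ \ (0<j<n),\qquad P_n:=R_n=I,$$
with $\operatorname{tr}P_j=\rho$ for all $j$.

By (6), $\|P_{j+1}\|^2+\|P_{j-1}\|^2\ge2\|P_j\|^2$ for $0<j<n$. This convex sequence equals $\rho$ at both ends, so
$$\|P_j\|^2\le\rho\qquad(0\le j\le n).\tag{8}$$
Now $\rho^2=(\operatorname{tr}P_j)^2\le\rho\dim M_j$, which proves (a).

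*Step 3: a cutoff.* For $-1\le j\le n$ put $\chi_j=(j+1)(n-j)$. Define $\tilde e_\mu=\sqrt{\chi_j}\,e_\mu$ on $M_j$. These maps still anticommute. They also anticommute with $\Gamma=\sum_j(-1)^j\Pi_j$. With $C=\binom{n+2}3$,
$$\sum_\mu\|\tilde e_\mu\|^2=\rho\sum_{j=0}^{n-1}\chi_j=\rho C.$$
For this tuple, $\tilde L-\tilde R$ equals $(\chi_j-\chi_{j-1})P_j=(n-2j)P_j$ on $M_j$. By (7) and (8),
$$\sum_{\mu,\nu}\|\{\tilde e_\mu^*,\tilde e_\nu\}\|^2\le\rho\sum_{j=0}^n(n-2j)^2=2\rho C.$$
Apply Corollary 4.2, after complexifying if $\mathbb K=\mathbb R$. It gives $(\rho C)^2\le\rho C\,D\log D$, which is (b). ∎

## 6. The upper bound in Theorem 2

We return to the setting of Section 2.

**Lemma 6.1.** *For every $k\ge1$,*
$$r_k\le2Nk\qquad\text{and}\qquad r_{k+1}\le r_k\left(1+\frac{6\log\bigl(2N(k+2)\bigr)}{k(k+1)(k+3)}\right).$$

*Proof.* We argue by induction, starting from Lemma 2.1. Assume $r_k\le2Nk$, and choose $U\subseteq Y\subseteq V$ attaining $r_k$. Use the filtration
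$$Z_j=J^jU\ \ (0\le j<k),\qquad Z_k=V,\qquad Z_j=X\ \ (j>k).$$
Then $M_0=U$, $M_{k+1}=X/V$ and $\sum_{j=1}^k\dim M_j=r_k$.

Let $\mathcal A$ consist of the products $\hat a_1\cdots\hat a_{k+1}:U\to X/V$, and let $\kappa$ be its cover number. If $U'\subseteq U$, $V'\supseteq V$ and $\mathcal AU'\subseteq V'/V$, then $J^{k+1}U'\subseteq V'$. Therefore
$$r_{k+1}\le r_k+\kappa.\tag{9}$$
If $\kappa=0$, the inductive step and the second inequality follow.

Otherwise, take any integer $\rho$ with $1\le\rho\le\kappa$. Use Lemma 3.1 to replace $M_0$ by a subspace and $M_{k+1}$ by a quotient, both of dimension $\rho$. The maps $\hat a$ induce maps on the resulting graded space, which has dimension $D=r_k+2\rho$. By (1), a basis $e_1,\dots,e_m$ of the space of induced maps satisfies the hypotheses of Proposition 5.1 with $n=k+1$.

Part (a) gives $k\rho\le r_k$. Thus $\kappa$ is finite and at most $r_k/k$, and (9) gives $r_{k+1}\le2N(k+1)$.

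Now take $\rho=\kappa$. Then $D\le(k+2)r_k/k\le2N(k+2)$, and part (b) gives
$$\kappa\le\frac{6D\log D}{(k+1)(k+2)(k+3)}\le\frac{6r_k\log\bigl(2N(k+2)\bigr)}{k(k+1)(k+3)}.$$
Together with (9), this proves the lemma. ∎

Put $\lambda=\log 2N$ and $k_0=\lceil3\sqrt\lambda\,\rceil$. Since $\lambda\ge\log2$, we have $3\le k_0\le4.21\sqrt\lambda$. Using $\log(k+2)\le(k+3)/3$, we get
$$\sum_{k\ge k_0}\frac{6\log(2N(k+2))}{k(k+1)(k+3)}\le\sum_{k\ge k_0}\left(\frac{6\lambda}{k(k+1)(k+2)}+\frac2{k(k+1)}\right)=\frac{3\lambda}{k_0(k_0+1)}+\frac2{k_0}\le1.$$
By Lemma 6.1, for every $k\ge k_0$,
$$r_k\le e\,r_{k_0}\le2eNk_0\le23N\sqrt\lambda.$$

Choose $k>23N\sqrt\lambda$, and choose $U\subseteq Y\subseteq V$ attaining $r_k$. The chain
$$U\subseteq JU\subseteq\dots\subseteq J^kU$$
lies in $V$, and $\dim V/U<k$. So $J^jU=J^{j+1}U$ for some $j<k$. The subspace $Z=J^jU$ is $J$-invariant, and both $Y$ and $Z$ lie between $U$ and $V$. Hence
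$$\delta(Y,Z)\le r_k\le23N\sqrt{\log 2N}.$$
This proves the upper bound in Theorem 2 and completes the proof of Theorem 1. ∎

## 7. Sharpness

### The lower bound in Theorem 2

The example is a linear version of the anti-majority function from directed isoperimetry on the Boolean cube; see [KMS]. For the initial-monomial technique, see [ScW].

Put $N_p=\binom{2p}p$. Choose $p\ge0$ with $N_p\le N<N_{p+1}$, and set $t=\lfloor N/N_p\rfloor$ and $m=2p+1$. Let $\Lambda$ be the exterior algebra of $\mathbb K^m$, and put
$$X=\Lambda^{\oplus t},\qquad Y=(\Lambda^0\oplus\dots\oplus\Lambda^p)^{\oplus t}.$$
Thus $\dim Y=t4^p$.

Let $J$ consist of the maps $x\mapsto v\wedge x$ for $v\in\mathbb K^m$, acting diagonally on $X$. Each has square zero, so $J$ is a Jordan algebra. For $v\ne0$ the defect is $t\dim(v\wedge\Lambda^p)=tN_p\le N$.

Index the monomial basis of $X$ by pairs $(c,S)$ with $1\le c\le t$ and $S\subseteq\{1,\dots,m\}$. Order the pairs first by $c$ and then by $\sum_{i\in S}2^i$. The *leading index* of a nonzero vector is the greatest index occurring in it. The number of leading indices of a subspace equals its dimension.

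Let $Z$ be $J$-invariant, and let $F_j$ count its leading indices with $|S|=j$. If $(c,S)$ is a leading index and $i\notin S$, then wedging with the $i$-th basis vector shows that $(c,S\cup\{i\})$ is one too. Double counting gives $(m-j)F_j\le(j+1)F_{j+1}$, so $F_j/\binom mj$ is nondecreasing. In particular $F_j\le F_{m-j}$ for $j\le p$. Therefore
$$\dim(Y\cap Z)\le\sum_{j\le p}F_j\le\tfrac12\dim Z.$$
Using the standard bound $N_p\le4^p/\sqrt{3p+1}$ and $tN_p>N/2$, we obtain
$$\delta(Y,Z)=\dim Y+\dim Z-2\dim(Y\cap Z)\ge t4^p\ge\tfrac12N\sqrt{3p+1}.$$

It remains to check that $\log 2N\le3p+1$. If $p=0$, then $N=1$ and this is clear. If $p\ge1$, it follows from $2N<2N_{p+1}\le4^{p+1}$.

To obtain a half-space, put $X'=X\oplus\ell_2\oplus\ell_2$ and $Y'=Y\oplus\ell_2\oplus0$, and extend the operators in $J$ by zero. The defects are unchanged. If $Z'\subseteq X'$ is invariant, then so is $Z'\cap X$, and $\delta(Y',Z')\ge\delta(Y,Z'\cap X)$. ∎

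### Proof of Theorem 3

Suppose $p''(0)\ne0$. If a linear space contains $p(tT)$ for all scalars $t$, it contains every coefficient of this polynomial in $t$, and hence $T^2$. So Theorem 1 applies.

For the converse, let $S$ be the backward weighted shift on $\ell_2$ with weights $2^{-n}$, a Donoghue operator. It has dense range. We use two known facts:

- Every proper closed invariant subspace of $S$ is finite-dimensional [RR, Theorem 4.12].
- $S$ has an almost invariant half-space $Y_0$ [APTT, Corollary 3.4].

In particular, $\mathbb CS$ is a counterexample for Lie algebras.

On $\ell_2\oplus\ell_2\oplus\ell_2$ define
$$A(x,y,z)=(y,z,0),\qquad B(x,y,z)=(0,Sx,-Sy).$$
For $T=\alpha A+\beta B$ we have $T^2(x,y,z)=(\alpha u,0,-\beta Su)$, where $u=\alpha z+\beta Sx$. Hence $T^3=0$. So $\operatorname{span}\{A,B\}$ is closed under every polynomial $p$ with $p(0)=p''(0)=0$. It has the almost invariant half-space $Y_0\oplus Y_0\oplus Y_0$.

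Let $Z$ be a closed subspace invariant under $A$ and $B$, and put $Z_1=\{x:(x,0,0)\in Z\}$. Since $AB(x,0,0)=(Sx,0,0)$, the closed subspace $Z_1$ is $S$-invariant. There are two cases.

- If $Z_1$ is finite-dimensional, then $A|_Z$ has finite-dimensional kernel and cube zero. So $Z$ is finite-dimensional.
- If $Z_1=\ell_2$, then $Z$ contains $(x,0,0)$, $(0,Sx,0)$ and $(0,0,S^2x)$ for all $x$. Since $S$ has dense range, $Z$ is the whole space.

Thus there is no invariant half-space. ∎
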